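# Exact Conditions for Non-Abelian Aharonov-Bohm Caging and Cages of Unbounded Size in a Trapped Ion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-Abelian Aharonov-Bohm (AB) caging has been observed up to second order in the spin-phonon lattice of a trapped ion. It is usually predicted from powers of an interference matrix, with the phonon dependence of the hopping neglected. Here we derive a necessary and sufficient caging criterion for the full ion Hamiltonian, for every $U(N)$ field and every initial spin state. A spin state that is caged at infinitely many phonon numbers is caged at all of them, with order at most $N$, and finitely many matrix identities decide whether this happens. The phonon dependence turns out to matter: it destroys complete caging for some $U(4)$ fields, though for no smaller $N$. It also creates cages that a uniform lattice cannot have. The six-level configuration already realized supports exact cages of unbounded length at special laser phases, and $U(7)$ fields cage a single-site excitation at arbitrarily high order.

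---

*Introduction*—A gauge field can stop a quantum particle in a lattice without any disorder. When all paths out of a finite region interfere destructively, the particle stays there forever. This effect, AB caging [1], has been seen with light [2], ultracold atoms [3] and superconducting Fock-state lattices [4]. With matrix-valued links, the size and position of the cage also depend on the spin of the particle [5].

Li *et al.* introduced this non-Abelian caging for $U(N)$ rhombic chains and identified it with nilpotency of an interference matrix $T$ [5]. After an electric-circuit realization [6], Yao *et al.* demonstrated initial-state-dependent, second-order and asymmetric caging for $N=2$ in a trapped ion [7]. They used the rule $T^m\psi=T^{\dagger m'}\psi=0$ and argued that the sideband factor $\sqrt{n+1}$ leaves the interference unchanged. Later work gave caging conditions for Abelian chains with many paths [8]. For uniform chains, flatness of all bands amounts to an isospectrality problem that has been solved in matrix analysis [9,10]. However, the ion lattice has no translation symmetry, and these results do not decide which of its states are caged.

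In this Letter, we treat the ion lattice exactly. We first obtain a caging criterion for all $N$ and determine when the sideband factor can be dropped. We then classify all caged states for $N=2$, which reveals long cages in the configuration of Ref. [7]. Finally, we construct caging of arbitrarily high order with a fixed number of internal levels. All results are analytical and are proved in the Supplementary Material.

*Model*—Each site $A_n,B_n,C_n$ carries a spin space $\mathbb C^N$, and $n\ge0$ is the phonon number. With the phonon annihilation operator $a$, the Hamiltonian is

$$
H=\frac J2(D+D^\dagger),\qquad D=|B\rangle\langle A|\,(U_1+U_2^\dagger a)+|C\rangle\langle A|\,(U_3+U_4^\dagger a), \tag{1}
$$

where $U_i\in U(N)$. For $N=2$ this is the experimental Hamiltonian of Ref. [7], whose links lie in $U(2)$. The interference matrix is $T=\frac12(U_2U_1+U_4U_3)$, and every matrix with $\|T\|\le1$ can be realized.

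We call a state *compact* if it occupies finitely many sites, and *caged* if its evolution stays on a fixed finite set of sites. A caged excitation of $A_n$ has rightward order $m$ if the last $A$ site it reaches is $A_{n+m-1}$. The leftward order is defined likewise. On the $A$ sites,

$$
H^2=\frac{J^2}{2}(1+K),\qquad K=a^\dagger a+Ta^\dagger+T^\dagger a, \tag{2}
$$

and all caging questions reduce to $K$. The *uniform chain* is the doubly infinite lattice without sideband factors. There $K$ is replaced, up to a constant, by $h=TS+T^\dagger S^{-1}$, with $S$ the unit shift.

*Exact caging criterion*—The power $T^m$ accounts only for paths that always move to the right. To include all paths, define matrix polynomials in $n$ by $X_{0,j}=\delta_{j0}\mathbb 1$ and

$$
X_{k+1,j}=TX_{k,j-1}+(n+j)X_{k,j}+(n+j+1)T^\dagger X_{k,j+1}. \tag{3}
$$

Up to normalization, $X_{k,j}(n)$ is the amplitude of $K^k$ from $A_n$ to $A_{n+j}$.

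**Theorem 1.** *For any $U(N)$ field and any spin state $\psi$, the following are equivalent.*

*(a) The state $\psi$ placed at $A_n$ is caged for infinitely many $n$.*

*(b) It is caged for every $n$, with order at most $N$ in both directions.*

*(c) The polynomials $X_{k,N}(n)\psi$ and $X_{k,-N}(n)\psi$ vanish identically for $N\le k\le N(2N-1)$.*

The shift matrix of Ref. [5] attains order $N$, so the bound is sharp. The case $k=N$ of (c) reads $T^N\psi=T^{\dagger N}\psi=0$. Thus the rule of Refs. [5,7] is the first member of a finite hierarchy.

If all spin states are caged, the next nontrivial member is $k=N+2$. It gives two conditions,

$$
\sum_{i=0}^{N+1}T^{N+1-i}T^\dagger T^i=0,\qquad \sum_{i=0}^{N+1}i\,T^{N+1-i}T^\dagger T^i=0. \tag{4}
$$

The second is due to the sideband factor. That factor is common to the two arms of one plaquette, but paths that step backward in different plaquettes acquire different weights.

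*Role of the sideband factor*—We compare four properties of $T$:

- **(G)** There is a Hermitian $G$ with $[G,T]=T$, so that $K$ conserves the excitation number $a^\dagger a-G$.
- **(I)** Every compact state of the ion is caged.
- **(U)** Every compact state of the uniform chain is caged.
- **(Nil)** $T$ is nilpotent.

**Theorem 2.** *For all $N$, (G) ⇒ (I) ⇒ (U) ⇒ (Nil). The implication (Nil) ⇒ (U) holds exactly for $N\le2$, and (U) ⇒ (I) holds exactly for $N\le3$. The implication (I) ⇒ (G) holds for $N\le4$ and fails for $N\ge8$.*

The relations among (G), (U) and (Nil) are known in matrix form [9,10]. The new content is the position of (I).

For example, let $e_i=|i\rangle$ be the spin basis and take a rescaled transpose of a matrix from Ref. [9],

$$
T=\tfrac13\big(|2\rangle\langle1|+|3\rangle\langle1|+|3\rangle\langle2|-|4\rangle\langle2|+|4\rangle\langle3|\big). \tag{5}
$$

It cages every compact state of the uniform chain. In the ion, $X_{6,4}(n)e_1=-3^{-6}e_4$, so $e_1$ is caged for at most finitely many $n$.

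*Long cages with six levels*—Theorem 1 leaves room for cages tied to particular phonon numbers. For $N=2$ we can find all of them. When $T$ has rank one, write $T=\tau|u\rangle\langle v|$ with unit vectors $u,v$ and $0<\tau\le1$. Set $c=|\langle v|u\rangle|$ and $\mu=1-c^2$. For $c<1$, let $M^{(q)}$ be the real symmetric tridiagonal matrix with indices $0,\dots,q-1$ and entries

$$
M^{(q)}_{nn}=q-n-\frac{\tau^2\mu\,n}{q-n+1}+\frac{c^2}{\mu}\delta_{n,q-1},\qquad M^{(q)}_{n,n+1}=-\tau c\sqrt{n+1}. \tag{6}
$$

**Theorem 3.** *For $N=2$, the caged states on the $A$ sites are as follows.*

1. *If $T$ is invertible, there are none.*
2. *If $T^2=0$, they are all the compact states.*
3. *If $T$ has rank one and $c=1$, they are the compact states with spin orthogonal to $v$.*
4. *If $T$ has rank one and $0<c<1$, they are spanned by $v^\perp$ at $A_0$ and by one state $f^{(q)}$ for each $q\ge1$ with $\det M^{(q)}=0$. This state extends from $A_0$ exactly to $A_q$ and obeys $Kf^{(q)}=qf^{(q)}$.*

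*For every $q\ge4$, some $U(2)$ field supports $f^{(q)}$.*

The cages observed in Ref. [7] belong to cases 2 and 3, so their interpretation is confirmed. Case 4 lies outside the interference-matrix rule. No spin state satisfies that rule there, and the uniform chain has no caged state on the $A$ sites.

After a displacement of the oscillator, $K$ is a biased anisotropic Rabi model [11]. The states $f^{(q)}$ are then terminating solutions of the kind introduced by Judd [12].

These cages need no new couplings. The non-Abelian phase scan in Fig. 4 of Ref. [7] has

$$
T=\frac12\begin{pmatrix}e^{i\varphi}&e^{i\varphi}\\1&1\end{pmatrix},\qquad \tau=1,\qquad \mu=\sin^2\frac\varphi2. \tag{7}
$$

**Corollary.** *In the family (7), for $q>4$, the number of phases $\varphi\in(0,\pi)$ that support $f^{(q)}$ exceeds*

$$
\lfloor\sqrt q\rfloor-1-\frac{2q}{\pi(\sqrt q-2)}=\Big(1-\frac2\pi\Big)\sqrt q-O(1). \tag{8}
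$$

*In particular, such a phase exists for every $q\ge100$.*

Short examples also exist. For $q=4$ the condition is

$$
3\mu^3-36\mu^2+97\mu-42=0, \tag{9}
$$

which gives $\mu\approx0.534$ and $\varphi\approx0.522\pi$. An ion prepared in $f^{(4)}$ oscillates between the $A$ sites and the $B,C$ sites of five cells. Its total $A$ population is $\cos^2(\sqrt{5/2}\,Jt)$, and it never reaches $n=5$.

*Caging of arbitrarily high order*—The states $f^{(q)}$ must be prepared over many sites. For a single-site excitation of the uniform chain, the caging order cannot exceed $N$. In the ion, this limit can be exceeded by any amount.

**Theorem 4.** *For any integer $m\ge15$, the matrix*

$$
T_m=\frac{\sqrt2|2\rangle\langle1|-|5\rangle\langle1|}{\sqrt{m+1}}
+\frac{2|3\rangle\langle2|+\sqrt2|3\rangle\langle5|+\sqrt2|6\rangle\langle2|+|6\rangle\langle7|+|5\rangle\langle7|}{\sqrt{m+2}}
+\frac{\sqrt2|4\rangle\langle3|-|4\rangle\langle6|}{\sqrt{m+3}} \tag{10}
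$$

*is the interference matrix of a $U(7)$ field. Every state on $A_0,\dots,A_{m-1}$ is caged within $n\le m+3$. The excitation $e_5$ at $A_0$ has caging order exactly $m+4$.*

The links are the same in every plaquette, yet they build a perfect wall at a chosen phonon number. Quasi-exactly solvable models obtain such a cutoff from a raising amplitude that vanishes at one level [13]. Here the couplings are linear in $a$ and $a^\dagger$, and the wall comes from the cancellation of three paths. Since $T_m^3e_5=0$, the interference-matrix rule would have predicted third order.

*Conclusion*—We have obtained an exact and finitely checkable criterion for non-Abelian AB caging in the trapped-ion rhombic lattice. The bosonic sideband factor can destroy caging, and it can also produce cages of unbounded size at fixed $N$. The five-cell cage of Eq. (9) offers a test with the couplings already demonstrated.

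These are theoretical results for the ideal Lamb-Dicke Hamiltonian (1), without noise. They concern exact confinement. Because $K$ has discrete spectrum, a state that is not caged need not spread far, and its tails can be small. Whether (I) implies (G) for $N=5,6,7$ remains open.

---

# Supplementary Material

Section I reduces the dynamics to the operator $K$. Sections II–V prove Theorems 1–4 in turn.

## I. Reduction of the Hamiltonian

Since $H$ is linear in $a$ and $a^\dagger$, compact states are analytic vectors, and $H$ is essentially self-adjoint on them. If a compact state $\Phi$ is caged, differentiation at $t=0$ puts all $H^k\Phi$ in one finite-dimensional space. Conversely, if these vectors span a finite-dimensional space, that space is invariant and equals the span of the orbit.

Unitarity of the links gives $D^\dagger D=2(1+K)$, which is Eq. (2). For $\Phi$ on the $A$ sites, even powers of $H$ give states on $A$, and odd powers give states on $B,C$. Hence $\Phi$ is caged if and only if

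$$
\mathcal K(\Phi)=\operatorname{span}\{K^k\Phi:k\ge0\}
$$

is finite dimensional. Equivalently, $\Phi$ is a finite sum of compact eigenvectors of $K$. The $A$ sites that it visits form the support of $\mathcal K(\Phi)$.

A compact state $\Phi$ on $B,C$ is caged if and only if $D^\dagger\Phi$ is. Reversing the sign on $B,C$ sends $H$ to $-H$, so a general state is caged if and only if both of its sublattice parts are. The same statements hold for the uniform chain with $h$.

Any $T$ with $\|T\|\le1$ has a polar form $T=V\cos\Theta$, with $V$ unitary and $\Theta$ Hermitian. It is realized by $U_2=U_4=V$ and $U_1=U_3^\dagger=e^{i\Theta}$.

## II. Proof of the caging criterion

Use the unnormalized basis $z^n=(a^\dagger)^n|0\rangle$, extended formally to negative $n$. Put $Sz^n=z^{n+1}$ and $\nu z^n=nz^n$, so that $\nu S=S(\nu+1)$. Then

$$
K=ST+\nu+S^{-1}\nu\,T^\dagger,\qquad K^k=\sum_jS^jX_{k,j}(\nu). \tag{S1}
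$$

The physical space $n\ge0$ is invariant under $K$.

Statement (b) implies (a) trivially. It implies $X_{k,\pm N}\psi\equiv0$ for all $k$, and hence (c), because a polynomial with infinitely many zeros vanishes.

Suppose (c) holds. Induction on Eq. (3) gives $X_{k,j}\psi=0$ for $|j|\ge N$ and $k\le N(2N-1)$. For these $k$, the vectors $K^k\psi z^n$ lie on at most $2N-1$ sites, in a space of dimension at most $N(2N-1)$. They are therefore linearly dependent, so their span is invariant under $K$. This gives (b).

It remains to prove (a) ⇒ (b). We use two standard facts [14].

- A skew Laurent ring over a Noetherian domain, twisted by an automorphism, is a Noetherian domain. It has a skew field of fractions, in which finitely many elements have a common left denominator and a common right denominator.
- A skew polynomial ring over a field, twisted by an automorphism, is a principal ideal domain on both sides. Submodules of a free module of rank $N$ over it are free of rank at most $N$.

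Step 1 below is in the spirit of elimination methods for recurrences [15]. Step 3 adapts a saturation argument from the theory of regular singularities [16].

**Step 1: a scalar leading coefficient.** Let $\mathcal A=\mathbb C[\nu,E][S,S^{-1}]$, with $E$ a central variable. Multiplication by $K-E$ raises the $E$-degree of any nonzero column in $\mathcal A^N$, so it is injective. Clearing right denominators shows that it is injective over the skew field of fractions, and hence invertible there. Clearing left denominators in the inverse gives

$$
W(K-E)=d\,\mathbb 1,
$$

with $W$ a matrix over $\mathcal A$ and $0\ne d\in\mathcal A$. After multiplying on the left by a power of $S$, we have

$$
d=p(\nu,E)+\sum_{j>0}S^{-j}p_j(\nu,E),\qquad p\ne0.
$$

Let $\delta$ be the $E$-degree of $p$, and let $w\ge0$ bound the powers of $S$ in $W$ from above. Choose $n_0$ such that $p(q,\cdot)$ is a nonzero polynomial for every integer $q\ge n_0$. For any $E\in\mathbb C$ and any compact $f=\sum f_nz^n$ with highest site $q$,

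$$
p(q,E)f_q=[W(K-E)f]_q. \tag{S2}
$$

**Step 2: a bound independent of the site.** Let $\Phi=\psi z^n$ be caged, with $n\ge n_0$. Let $Q\ge n$ be the highest site in the support of $\mathcal K(\Phi)$. For large $|E|$, the vector

$$
f=(K-E)^{-1}\Phi=-\sum_{k\ge0}E^{-k-1}K^k\Phi
$$

lies in $\mathcal K(\Phi)$, and $f_Q$ is a nonzero rational function of $E$. Choose $E$ with $p(Q,E)f_Q\ne0$. Equation (S2) gives $[W\Phi]_Q\ne0$, and so $Q\le n+w$.

On $\mathcal K(\Phi)$, the operator $K$ is Hermitian with cyclic vector $\Phi$. Its eigenvalues there are simple, and each eigenvector overlaps $\Phi$. The highest site $q$ of each eigenvector thus lies in $[n,n+w]$. By Eq. (S2), its eigenvalue is a root of $p(q,\cdot)$. Therefore

$$
\dim\mathcal K(\Phi)\le C:=(w+1)\delta .
$$

It follows that $\mathcal K(\Phi)$ is spanned by the $K^k\Phi$ with $k<C$. So $X_{k,j}(n)\psi=0$ for all $k$ and all $|j|\ge C$. By (a), this holds for infinitely many $n$, and hence identically in $n$.

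**Step 3: reduction from $C$ to $N$.** The columns $\xi_k=\sum_jS^jX_{k,j}(\nu)\psi$ now have bounded degree in $S$. Let $r$ be their largest degree. Put $F=\mathbb C(\nu)$ and $R=F[S^{-1}]$, and consider the right $R$-module

$$
\mathcal M=\sum_k\xi_kR\subset(S^rR)^N .
$$

It is free of rank at most $N$. Since $RS^{-1}=S^{-1}R$, the quotient $\mathcal M/\mathcal MS^{-1}$ is an $F$-vector space of dimension at most $N$.

Left multiplication by $K$ commutes with right multiplication by $R$ and sends $\xi_k$ to $\xi_{k+1}$. It therefore acts $F$-linearly on the quotient. The Cayley-Hamilton theorem gives

$$
\xi_k\in\xi_0F+\dots+\xi_{N-1}F+\mathcal MS^{-1}\qquad\text{for all }k .
$$

Elements of $\mathcal MS^{-1}$ have degree at most $r-1$. Hence one of $\xi_0,\dots,\xi_{N-1}$ has degree $r$. Since $\deg\xi_k\le k$, we obtain $r\le N-1$.

Exchanging $S$ and $S^{-1}$ bounds the negative powers in the same way. Thus $X_{k,j}\psi\equiv0$ for all $k$ and $|j|\ge N$, which is (b). ∎

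Step 3 also applies to $h$, with $F=\mathbb C$. So every caged excitation of one $A$ site in the uniform chain has order at most $N$.

To derive Eq. (4), note that a path of $N+2$ steps with displacement $N$ has either two on-site steps or one backward step. Paths of the first kind are proportional to $T^N$. When $T^N=0$, we are left with

$$
X_{N+2,N}(n)=\sum_{i=0}^{N+1}(n+i)\,T^{N+1-i}T^\dagger T^i . \tag{S3}
$$

The two coefficients of this polynomial in $n$ give Eq. (4).

## III. Comparison with the uniform chain

**Forward implications.** Under (G), $K$ preserves the eigenspaces of $a^\dagger a-G$. These are finite dimensional and consist of compact states, and each compact state lies in a finite sum of them. This gives (I).

Under (I), Theorem 1 gives $\langle n+j|(K-n)^k|n\rangle=0$ for $|j|\ge N$. Dividing by $n^{k/2}$ and letting $n\to\infty$ yields $\langle j|h^k|0\rangle=0$, which is (U).

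Under (U), the order bound gives $T^N=\langle N|h^N|0\rangle=0$.

We need one more consequence of (U). Each single-site basis state is annihilated by a nonzero polynomial in $h$. By translation invariance, a single nonzero polynomial annihilates $h(\theta)=e^{i\theta}T+e^{-i\theta}T^\dagger$ for all $\theta$. The eigenvalues of $h(\theta)$ are continuous, so they are constant. The $e^{i\theta}$ coefficient of $\operatorname{Tr}h(\theta)^3$ then gives, as in Ref. [9],

$$
\operatorname{Tr}(T^2T^\dagger)=0. \tag{S4}
$$

**Converses for $N\le4$.** There are three cases for nilpotent $T$.

*(i) $T^2=0$.* The orthogonal projector onto $\operatorname{ran}T$ serves as $G$.

*(ii) $T^3=0\ne T^2$, and (U) holds.* The Jordan type is $(3)$ or $(3,1)$. Thus $T^2=\kappa|x\rangle\langle y|$ with orthonormal $x,y$ and $\kappa\ne0$. Moreover, $Tx=0$, and $T$ maps $\ker T^2=y^\perp$ into $\mathbb Cx$.

The vector $Ty$ lies in $\ker T^2=y^\perp$, and Eq. (S4) makes it orthogonal to $x$. So we may take $G=0,1,2$ on $\mathbb Cy$, $\{x,y\}^\perp$ and $\mathbb Cx$, respectively.

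*(iii) $N=4$, $T^3\ne0$, and (I) holds.* In a Schur basis, $T$ is strictly lower triangular with nonzero subdiagonal, and $T^3\propto|4\rangle\langle1|$. Theorem 1 and Eq. (S3) give

$$
(n+2)\,T^3T^\dagger T^2+(n+3)\,T^2T^\dagger T^3\equiv0,
$$

so both products vanish. The second gives $T^\dagger e_4\in\ker T^2=\operatorname{span}(e_3,e_4)$, that is, $T_{41}=T_{42}=0$. The first gives $Te_1\in\ker T^{\dagger2}=\operatorname{span}(e_1,e_2)$, so $T_{31}=0$. Hence $G=\operatorname{diag}(0,1,2,3)$ works.

Thus (G) follows from (Nil) for $N\le2$, from (U) for $N\le3$, and from (I) for $N\le4$.

**Counterexamples.** Each matrix below has norm at most one. Each extends to larger $N$ by adding a zero block.

For $N=3$, the nilpotent matrix $\frac12(|2\rangle\langle1|+|3\rangle\langle2|+|3\rangle\langle1|)$ violates Eq. (S4).

For $N=4$, take Eq. (5) and write $e_i(n)$ for spin $e_i$ at $A_n$. For each $n$, the four vectors

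$$
e_1(n-1)-e_4(n+1),\qquad e_2(n),\qquad e_3(n+1),\qquad e_1(n)+e_4(n+2)
$$

span an $h$-invariant space, since $h$ maps each to a combination of its neighbors in this list. Together these spaces span all compact states on the $A$ sites, so (U) holds.

On the other hand, $T^3T^\dagger T^2e_1=3^{-6}e_4$ and $T^2T^\dagger T^3e_1=-3^{-6}e_4$. Equation (S3) gives $X_{6,4}e_1=-3^{-6}e_4$, so (I) fails.

For $N=8$, split the spin space as $\mathcal V_-\oplus\mathcal V_0\oplus\mathcal V_+$, with $\dim\mathcal V_\pm=2$ and $\mathcal V_0=\mathbb C^2\otimes\mathbb C^2$. On $\mathcal V_0$ define

$$
\Gamma_-=\sigma_x\otimes\mathbb 1,\quad \Gamma_+=\sigma_z\otimes\sigma_x,\quad P_\pm=\tfrac12(1+\Gamma_\pm),\quad x=|00\rangle,\quad y=|11\rangle .
$$

Choose isometries $V_\pm:\mathcal V_\pm\to\mathcal V_0$ with $V_\pm V_\pm^\dagger=P_\pm$, and set

$$
T=\tfrac12\big(V_-+V_+^\dagger+|x\rangle\langle y|\big).
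$$

Let $K_0$ be $K$ with the last term of $T$ removed. It preserves the sectors $\mathcal V_-(s-1)\oplus\mathcal V_0(s)\oplus\mathcal V_+(s+1)$.

Eliminating $\mathcal V_\pm$ shows that the $\mathcal V_0$ block of the resolvent in each sector has the form $(\alpha+\beta\Gamma_-+\gamma\Gamma_+)^{-1}$ with scalars $\alpha,\beta,\gamma$. The $\Gamma_\pm$ anticommute and square to one, so this block is proportional to $\alpha-\beta\Gamma_--\gamma\Gamma_+$. Its $xy$ element vanishes. Hence the $K_0$-cyclic spaces $\mathcal X_s$ of $x(s)$ and $\mathcal Y_s$ of $y(s)$ are orthogonal.

The remaining term couples only $y(s)$ with $x(s+1)$. So $K$ preserves $\mathcal X_0$, each $\mathcal Y_s\oplus\mathcal X_{s+1}$, and the orthogonal remainder of each sector. This proves (I).

Property (G) would make $T$ unitarily equivalent to $e^{i\theta}T$ for all $\theta$, forcing $\operatorname{Tr}(T^{\dagger2}T^3)=0$. Here this trace is $2^{-5}\langle y|P_-P_+|x\rangle=2^{-7}$, so (G) fails. ∎

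## IV. Caged states for $N=2$

**Classification.** By Sec. I, it suffices to find the compact eigenvectors $f=\sum f_n|n\rangle$ of $K$. If $q$ is the highest site of $f$, the equation at site $q+1$ gives $Tf_q=0$. This proves case 1.

Case 2 follows from Theorem 2. In case 3, $T$ is the orthogonal direct sum of a nonzero scalar and zero. The nonzero block has no compact eigenvectors by the argument just given, and the zero block cages all compact states.

In case 4, conjugation by $e^{i\chi a^\dagger a}$ changes the phase of $T$ and preserves supports. We may therefore assume $\langle v|u\rangle=c$. The numbers $x_n=\langle u|f_n\rangle$ and $y_n=\langle v|f_n\rangle$ determine $f_n$, and the eigenvalue equation is

$$
(E-n)f_n=\tau\big(\sqrt n\,y_{n-1}\,u+\sqrt{n+1}\,x_{n+1}\,v\big). \tag{S5}
$$

At $n=q+1$ it gives $y_q=0$. At $n=q$, projection on $v$ gives $c\sqrt q\,y_{q-1}=0$. The right side of Eq. (S5) then vanishes at $n=q$, so $E=q$. For $q=0$ we obtain $v^\perp$ at $A_0$.

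For $q\ge1$, the equations at $0\le n\le q-1$ are equivalent to

$$
(q-n)x_n=\tau\big(\sqrt n\,y_{n-1}+c\sqrt{n+1}\,x_{n+1}\big),\qquad y_n=cx_n+\frac{\tau\mu\sqrt{n+1}}{q-n}\,x_{n+1}. \tag{S6}
$$

The condition $y_{q-1}=0$ becomes $x_q=-cx_{q-1}/(\tau\mu\sqrt q)$. Eliminating $y_n$ and $x_q$ leaves

$$
M^{(q)}(x_0,\dots,x_{q-1})^{\mathsf T}=0 .
$$

All these steps are reversible. The off-diagonal entries of $M^{(q)}$ are nonzero, so its kernel has dimension at most one, and a null vector has $x_0x_{q-1}\ne0$. Thus $f_0$ and $f_q$ are nonzero. This proves case 4 and gives $f^{(q)}$ explicitly.

For comparison, the Bloch matrix of the uniform chain has characteristic polynomial $\lambda^2-2\tau c\lambda\cos\theta-\tau^2\mu$. For $0<c<1$ it has no root independent of $\theta$, so $h$ has no compact eigenvector.

**Existence for every $q\ge4$.** Choose $\mu<1$ with $\mu^2>2/(q-1)$. At $\tau=1$ the last diagonal entry of $M^{(q)}$ is $1/\mu-\mu(q-1)/2<0$. As $\tau\to0$, the matrix becomes positive definite. Its lowest eigenvalue therefore vanishes at some $\tau\in(0,1)$. This completes the proof of Theorem 3. ∎

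**Proof of the Corollary.** Set $\tau=1$. We count the negative eigenvalues of $M^{(q)}$ near both ends of $0<c<1$, using the index $\ell=q-n$.

At $c=0$ the matrix is diagonal, with entries $\ell-(q-\ell)/(\ell+1)$. These are negative exactly when $(\ell+1)^2\le q$. So for small $c>0$ there are at least $\lfloor\sqrt q\rfloor-1$ negative eigenvalues.

As $c\to1$, the last diagonal entry tends to $+\infty$. Its Schur complement tends to the matrix $M'$ with diagonal entries $\ell=2,\dots,q$ and $M'_{\ell,\ell+1}=-\sqrt{q-\ell}$. For $c$ near 1, $M^{(q)}$ therefore has no more nonpositive eigenvalues than $M'$.

Let $\Lambda$ be the adjacency matrix of the path $2,\dots,q$. Since $0\le\sqrt q-\sqrt{q-\ell}\le\ell/\sqrt q$, diagonal dominance gives

$$
M'\ge\Big(1-\frac2{\sqrt q}\Big)\operatorname{diag}(\ell)-\sqrt q\,\Lambda=\sqrt q\,\Big[\frac2L\operatorname{diag}(\ell)-\Lambda\Big],\qquad L=\frac{2q}{\sqrt q-2}.
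$$

The bracket is congruent to $L^{-1}-Y$, where $Y$ is symmetric tridiagonal with zero diagonal and $Y_{\ell,\ell+1}=1/\big(2\sqrt{\ell(\ell+1)}\big)$.

The infinite matrix $Y$ on $\ell\ge2$ is compact. Its positive eigenvalues are simple and equal $1/j_{1,i}$, where $j_{1,i}$ is the $i$th positive zero of the Bessel function $J_1$ [17]. Bessel zeros increase with the order, so $j_{1,i}>j_{1/2,i}=i\pi$ [18]. By the min-max principle, $M'$ has fewer than $L/\pi$ nonpositive eigenvalues.

Consequently, more than $\lfloor\sqrt q\rfloor-1-L/\pi$ of the ordered eigenvalues of $M^{(q)}$ change sign on $0<c<1$. They vanish at distinct values of $c=\cos(\varphi/2)$, because the kernel has dimension at most one. This proves Eq. (8).

The bound exceeds $\sqrt q-2-L/\pi$. This is positive for $q\ge100$, since then $(1-2/\sqrt q)^2\ge0.64>2/\pi$. ∎

For $q=4$ and $\tau=1$, the first three leading minors of $M^{(4)}$ are $4$, $11$ and $14+2\mu/3$. Hence

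$$
\det M^{(4)}=\Big(\frac1\mu-\frac{3\mu}2\Big)\Big(14+\frac{2\mu}3\Big)-33(1-\mu)=-\frac{3\mu^3-36\mu^2+97\mu-42}{3\mu}.
$$

This gives Eq. (9). The cubic changes sign between $\mu=0.53$ and $\mu=0.54$.

## V. Construction of the wall

The squared entries of $T_m$ sum to at most $16/(m+1)\le1$. So $\|T_m\|\le1$, and $T_m$ is realizable by Sec. I.

Assign the grades $(g_1,\dots,g_7)=(0,1,2,3,1,2,1)$ to the spin basis. Let sector $s$ be spanned by the states $e_i(s+g_i)$ with $s+g_i\ge0$.

Every term of $T_m$ except $|5\rangle\langle7|$ raises the grade by one, and so acts within a sector. In sector $s$, a coupling from grade $g-1$ to grade $g$ equals its numerator in Eq. (10) times

$$
\rho_g=\sqrt{\frac{s+g}{m+g}} .
$$

The remaining term joins $e_7$ in sector $s$ to $e_5$ in sector $s+1$, with amplitude $\rho_2$. It is the only connection between sectors.

**Confinement.** In sector $m$, all $\rho_g$ equal one. Let $Z$ be the block of $K-m$ in this sector, whose diagonal entries are the $g_i$. Define

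$$
\eta=\sqrt2e_3-e_1,\qquad \eta'=\sqrt2e_2+2\sqrt2e_3+2e_4 .
$$

Direct multiplication gives

$$
Ze_5=e_5+\eta,\qquad Z\eta=3e_5+\eta',\qquad Z\eta'=4e_5-2\eta+5\eta' .
$$

The span of $e_5,\eta,\eta'$ is thus $Z$-invariant. It contains the entrance $e_5$ of the sector and is orthogonal to the exit $e_7$. Its sum with all sectors $s<m$ is therefore $K$-invariant. This space contains every state on $A_0,\dots,A_{m-1}$ and is supported in $n\le m+3$.

**The wall is reached.** The state $e_5$ at $A_0$ lies in sector $-1$. Within a sector, the shortest paths from $e_5$ to $e_6$ are

$$
5\to1\to2\to6,\qquad 5\to3\to2\to6,\qquad 5\to3\to4\to6 .
$$

Their amplitudes sum to

$$
-2\rho_2\big(\rho_1^2-2\rho_2^2+\rho_3^2\big)=\frac{4\rho_2\,(m-s)}{(m+1)(m+2)(m+3)} . \tag{S7}
$$

This formula also holds at $s=-1$, where the first path is absent and $\rho_1=0$. It is nonzero for $-1\le s<m$. The two steps $6\to7\to5$ into the next sector contribute $\rho_2^2\ne0$. In sector $m$, the unique shortest path from $e_5$ to $e_4$ is $5\to3\to4$, with amplitude 2.

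Only these shortest paths contribute to the matrix element of $K^{5(m+1)+2}$ from $e_5(0)$ to $e_4(m+3)$. That element is the product of the nonzero factors above. The excitation therefore reaches $A_{m+3}$ and goes no further, so its caging order is $m+4$. ∎
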